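\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\lessapprox}

\title{The Wasserstein Diffusion is not a Strong Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Wasserstein diffusion of von Renesse and Sturm on the probability measures over the unit interval. It solves a Dean--Kawasaki equation with singular drift, driven by a space-time white noise.

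We prove that it is not a strong solution, for any value of the inverse temperature. In fact, let two copies share the initial state and the noise and be otherwise independent. Then at each positive time their quantile functions almost surely have no jump location in common. Hence pathwise uniqueness fails, and no scheme which computes the state from the noise converges to the process in probability.

The proof compares two copies with correlated noises by means of approximate eigenfunctions of the generator and a multiscale Lyapunov function.
\end{abstract}

\section{Introduction and Main Results}

Dirichlet forms yield diffusions whose drift is far too singular for the usual theory of stochastic differential equations. Such a process carries its own driving Brownian motion, namely its martingale part. It is a classical problem, cf.\ \cite{YW}, to decide whether the path is a function of this noise. Well known negative examples are Walsh's and the sticky Brownian motion \cite{Ts,Wa} and certain flows with rough multiplicative noise \cite{LR}. For additive noise, examples with specially designed drifts were given recently in \cite{HR,LZ}. The singularity of the drift does not by itself settle the matter. A Bessel process of dimension less than one is not a semi-martingale, but it is a function of its noise, because its square solves a pathwise unique equation.

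\smallskip
In this paper we solve the problem for the Wasserstein diffusion of von Renesse and Sturm \cite{RS}. Let $\mathcal G\subset L^2(0,1)$ be the set of right continuous nondecreasing maps $g:[0,1)\to[0,1]$. The map $g\mapsto\mu=g_*\mathrm{Leb}$ is an isometry onto the quadratic Wasserstein space over $[0,1]$. For $\beta>0$ let $\Q$ be the law on $\mathcal G$ of the Dirichlet process with parameter $\beta\,\mathrm{Leb}$, which corresponds to the entropic measure. The Wasserstein diffusion $(g_t)$, or equivalently $(\mu_t)$, is the process associated with the closure of
\[
\cE(F,F)=\int_{\mathcal G}\int_0^1|DF(g)(v)|^2\,dv\,\Q(dg).
\]
Here $F$ is a $C^1$ function of finitely many linear functionals and $D$ is the gradient of $L^2(0,1)$. We start the process in $\Q$. Writing the martingale part of $\langle h,g_t\rangle$ as $\sqrt2\langle h,W_t\rangle$ defines a cylindrical Brownian motion $W$ on $L^2(0,1)$. For smooth $f$ with $f'(0)=f'(1)=0$ one has
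\begin{equation}\label{spde}
d\int f\,d\mu_t=V_{f'}(g_t)\,dt+\sqrt2\,\langle f'\circ g_t,dW_t\rangle,
\end{equation}
where, summing over the gaps $(x_-,x_+)$ in the support of $\mu$,
\begin{equation}\label{V}
V_\varphi=\beta\int\varphi'\,d\mu+\sum\Big[\frac{\varphi'(x_-)+\varphi'(x_+)}2-\frac{\varphi(x_+)-\varphi(x_-)}{x_+-x_-}\Big]-\frac{\varphi'(0)+\varphi'(1)}2 .
\end{equation}
This is the Dean--Kawasaki equation with a correction in the drift, the noise being written in the mass coordinate. Since $g_t$ is a.s.\ strictly increasing, the functions $f'\circ g_t$ are dense in $L^2(0,1)$, so $W$ is the only noise for which \eqref{spde} holds.

\smallskip
Our starting point is the work \cite{AR1} of Andres and von Renesse on a finite system of interacting Bessel processes. They had shown in \cite{AR2} that it converges in law to the Wasserstein diffusion, assuming Markov uniqueness. In \cite{AR1} they prove that the attractive system is Feller but has no solution in the sense of It\^o, and they suggest its regularity as a guide to that of the limit. Sturm \cite{St} gave another approximation, again in law. Pathwise theories are available for modified models, such as equations with correlated noise \cite{FG} and the rearranged stochastic heat equation \cite{DH}. Without the correction in \eqref{V} the white noise equation has only particle solutions \cite{KLR}. We are not aware of an earlier result on the pathwise behaviour of \eqref{spde} itself. Our main result reads as follows.

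\begin{theorem}\label{main}
Let $\beta>0$ and let $g,\tilde g$ be Wasserstein diffusions with the same initial state $g_0\sim\Q$ and the same noise $W$, conditionally independent given $(g_0,W)$. Then for every $t>0$, almost surely, the functions $g_t$ and $\tilde g_t$ have no jump location in common. In particular, given $(g_0,W)$, the location of the largest jump of $g_t$ has almost surely a law without atoms.
\end{theorem}

Thus the noise does not even determine how much mass of $\mu_t$ lies to the left of its largest gap.

\begin{corollary}\label{cor}
For every $\beta>0$ and $\Q$-almost every initial state the Wasserstein diffusion is not a strong solution of \eqref{spde}, and pathwise uniqueness fails even among solutions which are Wasserstein diffusions. Moreover, for $t>0$,
\[
\lim_{\delta\to0}\ \sup_Z\ \PP\big(\|g_t-Z\|_{L^2(0,1)}\le\delta\big)=0,
\]
where the supremum is over all measurable functions $Z$ of $(g_0,W)$.
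\end{corollary}

These statements follow from a quantitative estimate. For $\rho\in[0,1)$ let $W,\tilde W$ be cylindrical Brownian motions with correlation $\rho$, independent of $g_0\sim\Q$. Given these, sample $g$ and $\tilde g$ independently from the conditional law of the diffusion given its initial state and noise, evaluated at $(g_0,W)$ and at $(g_0,\tilde W)$ respectively. We call $(g,\tilde g)$ the \emph{$\rho$-coupling}.

\begin{theorem}\label{quant}
For $\beta,T,s_0>0$ there is a constant $C$ such that for all $\rho\in[0,1)$ and $d\in(0,1)$
\[
\int_0^T\PP\big(g_t\text{ and }\tilde g_t\text{ have jumps of size}\ge s_0\text{ at distance}\le d\big)\,dt\le C\,\big(\log(1/d)\big)^{-1/100}.
\]
\end{theorem}

\textit{Strategy of proof.} We call a jump of $g$ a \emph{gap} and its location the \emph{label} of the gap. The label changes whenever a small cluster of mass detaches from one side of the gap and crosses to the other. Crossings of mass $a$ occur at a rate proportional to $da/a$, so all logarithmic scales of mass matter equally. The proof has four steps.

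First we show that for a gap with label $u$ and size $s$ the function $e^{\ii ku}$ is close to an eigenfunction, with eigenvalue $12\beta s^{-2}\log|k|$. Hence labels in the two copies can agree up to $e^{-y}$ only to the extent that crossings of mass larger than $e^{-y}$ are simultaneous.

Secondly, we trace a crossing of mass $w$ back to the time when the detaching cluster was at a distance of roughly $e^{-1/w}$ from the bulk. A Lyapunov function shows that simultaneous crossings were simultaneous already then.

Thirdly, on that scale the variances of the clusters next to the gap behave like squared Bessel processes of dimension roughly $w$. A discrepancy $d$ between the labels lowers the correlation of their noises by $cd/w$, which separates them as soon as $\sqrt{d/w}\gg w$. So crossings of mass $w$ can be simultaneous only if the labels agree up to almost $w^3$.

For a weighted probability $M(y)$ of agreement up to $e^{-y}$ these steps give
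\[
M(y)\le\frac1y\int_0^yM(\kappa x)\,dx+Cy^{-1/60},\qquad\kappa=2.8 .
\]
The last step is to observe that $M$ decays if $\rho<1$, and that the inequality makes the decay uniform in $\rho$ because $\kappa>e$.

\smallskip
Testing a process with correlated noises is the method of Tsirelson \cite{Ts} and Warren \cite{Wa}, and our third step is in the spirit of Warren's treatment of sticky Brownian motion. The use of $H_{-1}$ estimates goes back to Kipnis and Varadhan \cite{KV}. Proposition \ref{split} below is a form of the split-merge invariance of Poisson--Dirichlet laws, cf.\ \cite{Pi}.

\section{Dirichlet Form, Noise and Splitting Formula}

We fix $\beta>0$, $T>0$, $s_0\in(0,1/4)$ and $\kappa=2.8$. Positive constants $C,c$ depend on nothing else, in particular not on $\rho$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ for the inner product and norm of $L^2(0,1)$, and $\Q[F]=\int F\,d\Q$. The $L^2(\Q)$-norm of a scalar or $L^2(0,1)$-valued function is denoted by $\|\cdot\|$.

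We use the following facts from \cite[Section 7]{RS}, see also \cite{AR2} and \cite[Theorem 2.2]{St}. The form $\cE$ is closable, and its closure is a regular, strongly local and recurrent Dirichlet form. Let $\cL$ be its generator and $(P_t)$ its semigroup. For smooth $f$ with $f'(0)=f'(1)=0$ the function $F=\int f\,d\mu$ belongs to $D(\cL)$, with $DF=f'\circ g$ and $\cL F=V_{f'}$.

Functions of finitely many such $F_i$ are handled by the chain rule
\[
\cL\Psi(F_1,\dots,F_n)=\sum_i\partial_i\Psi\,\cL F_i+\sum_{i,j}\partial_i\partial_j\Psi\,\langle DF_i,DF_j\rangle .
\]
Since $\cL$ is closed, we may also integrate over compact sets of parameters. Every $C^1$ function on $L^2(0,1)$ with bounded gradient lies in $D(\cE)$, as one sees by composing it with finite dimensional projections. The martingale part of $F(g_t)$ is $\sqrt2\int\langle DF,dW\rangle$, cf.\ \cite[Chapter 5]{FOT}.

A gap of size $s$ contributes at most $s^2\sup|\varphi'''|$ to \eqref{V}. Hence, if $\varphi$ is supported in a bounded number of intervals of length $O(r)$, $r\le1$, then
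\begin{equation}\label{Vbound}
|V_\varphi|\le C\max_{0\le n\le3}r^{n-1}\sup|\varphi^{(n)}|,
\end{equation}
and the interiors of gaps longer than $r$ may be omitted from the supremum.

\begin{lemma}\label{coupling}
In the $\rho$-coupling both $g$ and $\tilde g$ are Markov with semigroup $(P_t)$ with respect to their joint filtration. For $F,F'\in D(\cL)$ the semi-martingales $F(g_t)$ and $F'(\tilde g_t)$ have covariation $2\rho\langle DF(g_t),DF'(\tilde g_t)\rangle\,dt$.
\end{lemma}

\begin{proof}
Since $W$ is a Brownian motion in the filtration of $g$, the conditional law of $g|_{[0,t]}$ given $(g_0,W)$ depends only on $(g_0,W|_{[0,t]})$. Write $\tilde W=\rho W+\sqrt{1-\rho^2}\,W'$ with $W'$ independent of $g$. It follows that the conditional law of $\tilde g|_{[0,t]}$ given the whole path $g$ depends only on $g|_{[0,t]}$. This gives the Markov property of $g$, and that of $\tilde g$ follows by symmetry. The second claim follows from the form of the martingale parts.
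\end{proof}

Let $\Pi=\frac1T\int_0^T\mathrm{Law}(g_t,\tilde g_t)\,dt$. This measure is symmetric and has marginals $\Q$. A tilde on a function means that it is evaluated at $\tilde g$. We shall use repeatedly that the $\Pi$-mean of the drift of a function of $(g_t,\tilde g_t)$ is $1/T$ times its mean increment over $[0,T]$.

\smallskip
Almost surely $g=\sum_is_i\one_{[u_i,1)}$, where $(u_i,s_i)$ are the labels and sizes of the gaps. Let $\gamma$ be the gamma process whose jumps form a Poisson process with intensity $\beta\,du\,e^{-s}ds/s$. Then $\gamma/\gamma(1)$ has law $\Q$ and is independent of $\gamma(1)$. Restricting to $1\le\gamma(1)\le2$, we may therefore derive \emph{upper} bounds as if the gaps were Poisson, at the cost of a constant factor and of a factor two in the sizes. We do so without further mention, using Mecke's formula to condition on finitely many marked gaps.

In particular, let $I$ be an interval and $\tau\le1/2$. The total size of the gaps in $I$ which are smaller than $\tau$ has mean at most $C|I|\tau$, and it exceeds $n\tau$ with probability at most $Ce^{-cn}$. The increment of $g$ over $I$ exceeds $\tau$ with probability at most $C|I|\log(1/\tau)$.

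Exact constants will come from the following formula. If $g$ has a gap $(u,s)$, let $g^{u,v,z}=g+zs(\one_{[v,1)}-\one_{[u,1)})$ be the result of moving the fraction $z$ of it to the label $v$.

\begin{proposition}\label{split}
For measurable $\Phi\ge0$,
\[
\Q\Big[\sum_{i\ne j}\Phi(g,u_i,u_j)\Big]=\beta\,\Q\Big[\sum_i\int_0^1\!\!\int_0^1\Phi(g^{u_i,v,z},u_i,v)\,\frac{dz\,dv}{z(1-z)}\Big].
\]
The measure $\Q(dg)\sum_i\delta_{u_i}(du)\,dv$ is invariant under $(g,u,v)\mapsto(g^{u,v,1},v,u)$.
\end{proposition}

\begin{proof}
By Mecke's formula, $n$ marked gaps have intensity $\beta^n(1-\sum s_l)^{\beta-1}\prod du_l\,ds_l/s_l$, and the remainder of $g$ is an independent copy of $g$ multiplied by $1-\sum s_l$. The case $n=1$ gives the invariance. For the first claim compare $n=1$ with $n=2$, using $\frac{ds_1ds_2}{s_1s_2}=\frac{ds}s\frac{dz}{z(1-z)}$ for $s=s_1+s_2$, $z=s_2/s$.
\end{proof}

For a pair of gaps $i\neq j$ we always write
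\[
a=|u_i-u_j|,\qquad s=s_i+s_j,\qquad z=s_j/s .
\]
We put $p(z)=3z^2-2z^3$, with $p'=0$ outside $[0,1]$. This is the natural scale of a cluster of mass $a$ between the two gaps. The quantity to be estimated is the bounded nonincreasing function
\[
M(y)=\Pi\Big[\sum_{i,j}(s_i^{-2}+\tilde s_j^{-2})\,\one\{s_i,\tilde s_j\ge s_0,\ |u_i-\tilde u_j|\le e^{-y}\}\Big].
\]

\section{Approximate Eigenfunctions}

From now on $y$ is large and $b=1/\lceil y^{1/10}\rceil$. Let $\vartheta$ be smooth and nondecreasing, zero exactly on $(-\infty,s_0]$ and one on $[s_0+b,\infty)$, with $|\vartheta^{(n)}|\le Cb^{-n}$ for $n\le4$. In this section we fix an interval $J=[nb,(n+1)b]\subset[b,1-b]$, $n\in\mathbb N$, and a frequency $k$ with $e^y/y^2\le|k|\le e^y$. Put
\[
F_0=\sum_{u_i\in J}\vartheta(s_i)e^{\ii ku_i},\qquad F_1=\sum_{u_i\in J}\vartheta(s_i)s_i^{-2}e^{\ii ku_i}.
\]
For labels $u_i<u_j$ in $J$ with $e^{-y}\le a\le e^{-\sqrt y}$ define
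\[
X_{ij}=\vartheta(s)\frac{p'(z)}{as}\,(e^{\ii ku_i}-e^{\ii ku_j})\,\one_{[u_i,u_j)},
\]
and let $X$ be the sum of all $X_{ij}$. Let $J^*$ be the $b^2$-neighbourhood of $J$. Such a pair is called \emph{dominant} if $s_i,s_j\ge1/y$ and the other gaps in $J^*$ add up to at most $y^{-6}$. There is at most one dominant pair. We let $X^*$ be its term $X_{ij}$, and $X^*=0$ if there is none.

\begin{proposition}\label{eigen}
There is $\Phi\in D(\cL)$ with $|\Phi|\le1$ and
\[
\|\Phi-F_0\|+y^{-1}\|\cL\Phi+12\beta yF_1\|+y^{-1/2}\|D\Phi-X^*\|\le Cb^{2/3}.
\]
\end{proposition}

The proof rests on two lemmas. The first computes the divergence of $X$, and the second shows that $X$ is nearly a gradient.

\begin{lemma}\label{flow}
We have $\|X^*\|^2\le Cby$ and $\|X-X^*\|^2\le Cb^2y\log y$. There is a function $B$ with $\|B-12\beta yF_1\|^2\le Cby$ such that $\Q[\langle X,D\psi\rangle]=\Q[B\psi]$ for all real $\psi\in D(\cE)$.
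\end{lemma}

\begin{proof}
Since $|X_{ij}|_2^2\le Cs_i^2s_j^2/a$, the sum of these terms has mean at most $Cby$. Pairs which are not dominant contribute at most $Cby(y^{-2}+b\log y)$. The inner product of two different terms vanishes unless their intervals overlap. In that case it is at most $C/\max(a,a')$ times the product of the four sizes. These products have total mean at most $Ce^{-\sqrt y}$, and the first two bounds follow.

It suffices to prove the identity for cylinder functions $\psi$. For $u<v$ we have $\partial_z\psi(g^{u,v,z})=-s\langle D\psi,\one_{[u,v)}\rangle$. Since $p'(z)=6z(1-z)$, Proposition \ref{split} gives
\[
\Q[\langle X,D\psi\rangle]=6\beta\,\Q\Big[\sum_{u_i\in J}\frac{\vartheta(s_i)}{s_i^2}\int_{v>u_i}(e^{\ii ku_i}-e^{\ii kv})\big(\psi(g)-\psi(g^{u_i,v,1})\big)\frac{dv}{v-u_i}\Big],
\]
where $v\in J$ and $e^{-y}\le|v-u_i|\le e^{-\sqrt y}$. By the invariance in Proposition \ref{split} the identity holds with
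\[
B=6\beta\sum_{u_i\in J}\frac{\vartheta(s_i)}{s_i^2}\,e^{\ii ku_i}\int\frac{1-e^{\ii k(v-u_i)}}{|v-u_i|}\,dv,
\]
where $v$ now ranges over both sides of $u_i$. The integral is always $O(y)$, and it equals $2y+O(\sqrt y)$ unless $u_i$ is within $e^{-\sqrt y}$ of $\partial J$.
\end{proof}

Let $Y_-\le Y_+$ be the averages of $g$ over the two components of $J^*\setminus J$, and $Y=Y_+-Y_-$. Let $\mathsf n$ be the centered Gaussian density with standard deviation $r=y^{-3}$, and $U$ the distribution function of $\mu*\mathsf n$. Define
\[
F=\vartheta(Y)\int e^{\ii kU(x)}\omega(x)\,dx,\qquad\omega(x)=\frac1Yp'\Big(\frac{x-Y_-}Y\Big).
\]

\begin{lemma}\label{grad}
We have $\|F-F_0\|+\|Y^{-2}F-F_1\|\le Cb\log y$ and $\|DF-X^*\|^2\le Cb^2y\log^3y$.
\end{lemma}

\begin{proof}
Outside an event of probability $Cb^2\log^2y$, the increment of $g$ over $J^*$ is either at most $s_0$, or consists of one gap $(u,s)$ in $J$ and a rest of at most $y^{-6}$. In the latter case $U=u+O(e^{-y^2/2})$ inside the gap, except within $y^{-2}$ of its ends. This gives the first claim.

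For the second we may assume $Y\ge s_0$. The derivatives of $F$ with respect to $Y_\pm$ are $O(1/b)$, and $|DY_\pm|_2=1/b$. They contribute at most $Cb^{-4}\le Cb^2y$. The remaining part of $DF(v)$ is $\vartheta(Y)\mathcal D(v)$, where
\[
\mathcal D(v)=-\int(e^{\ii kU})'\,\pi\,\omega\,dx,\qquad\pi(x)=\frac{\mathsf n(x-g(v))}{U'(x)} .
\]
Up to an error $e^{-y}$ we may restrict the integral to $K=\{|x-g(v)|\le y^{-2}\}$. With $d=g(v')-g(v)$ we have
\begin{equation}\label{pi}
\frac1{\pi(x)}=\int_0^1\exp\Big(\frac{(x-g(v))d}{r^2}-\frac{d^2}{2r^2}\Big)dv' .
\end{equation}
This is convex in $x$. So $\pi$ is unimodal, and its variation on $K$ is at most twice its oscillation.

Suppose that $v$ lies between the labels of a dominant pair. Then \eqref{pi} gives $\pi=(1+O(y^{-2}))/a$ on $K$, and $U$ takes the values $u_i$ and $u_j$ at the ends of $K$, up to $O(e^{-y^2/4})$. Moreover $\omega$ is Lipschitz and $\omega(g(v))=p'(z)/s+O(y^{-6})$. Integration by parts yields $\vartheta(Y)\mathcal D(v)=X^*(v)+O(y^{-2}/a)$, an error whose squared norm is $O(y^{-3})$.

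For all other $v$ we have $X^*(v)=0$ and must bound $\mathcal D(v)$. Let $n(v)$ be the largest length of an interval with endpoint $v$ on which $g$ varies by at most $y^{-4}$. By \eqref{pi} we have $\pi\le C/n(v)$ on $K$. Estimating the integral directly or by parts, we get
\[
|\mathcal D(v)|\le C\big(\omega(g(v))+y^{-2}\big)N(v)+e^{-y},\qquad N(v)=\min(|k|,1/n(v)).
\]
The event $n(v)<\delta$ requires an increment larger than $y^{-4}$ within distance $\delta$ on both sides of $v$. Its probability is at most $C\delta^2\log^2y$ for $\delta<v<1-\delta$, and the same bound holds on average over all $v$. Thus $\Q[N(v)^2]\le Cy\log^2y$ for $v\in J^*$, and also on average over $[0,1]$. This settles the labels outside $J^*$, where $\omega(g(v))=0$, and the labels within $b^2$ of $\partial J$.

For the remaining $v\in J$, the events $n(v)\le e^{-y}$ and $n(v)\ge e^{-\sqrt y}/4$ contribute at most $C\sqrt y\log^2y$ to $\Q[N(v)^2]$. Let $e^{-y}<n(v)<\delta\le e^{-\sqrt y}/2$ and split $J^*$ at $v$. If in both parts the increment consists of one gap and a rest of at most $y^{-6}/2$, then these two gaps lie within $\delta$ of $v$. As they do not form a dominant pair, one of them is smaller than $1/y$, whence $\omega(g(v))\le C/y$.

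Otherwise, in one of the two parts, either the increment beyond distance $\delta$ exceeds $y^{-6}/4$, or the increment within distance $\delta$ does so after removal of its largest gap. Together with $n(v)<\delta$ this has probability at most $C\delta^2b\log^3y$. Summing over the $O(y)$ dyadic values of $\delta$ and integrating over $v\in J$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eigen}]
Let $\alpha=y/\sqrt b$, $R=(\alpha-\cL)^{-1}$ and $\Phi=\alpha RF$, so that $-\cL\Phi=\alpha(F-\Phi)$. By Lemma \ref{flow},
\[
\alpha\Q[(F-\Phi)\psi]+\cE(F-\Phi,\psi)=\cE(F,\psi)=\Q[B\psi]+\Q[\langle DF-X,D\psi\rangle].
\]
Hence $F-\Phi=RB+E$, where
\begin{align*}
\alpha\|E\|^2+\|DE\|^2&\le\|DF-X\|^2\le Cb^2y\log^3y,\\
\alpha\|RB\|^2+\|DRB\|^2&\le\|B\|^2/\alpha\le Cb^{3/2}y .
\end{align*}
This gives the bounds on $\Phi$ and $D\Phi$, and $\|\alpha E\|\le Cyb^{2/3}$. Finally $f=Y^{-2}F$ satisfies $\|\alpha Rf-f\|^2\le\|Df\|^2/\alpha\le Cb^{3/2}$. Since $B/(12\beta y)$, $F_1$ and $f$ differ by at most $Cb\log y$ in norm, we get $\|\alpha RB-12\beta yF_1\|\le Cyb^{3/4}$.
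\end{proof}

\section{Simultaneous Crossings}

In this section we fix $\Delta\in[y^{1/4},2y^{1/4}]$ and $w\in[e^{-y},e^{-\sqrt y}]$, and consider masses in the \emph{band} $[we^{-\Delta},w]$. We write $A\lap B$, or $A=O^*(B)$, if $|A|\le C_\delta w^{-\delta}B$ for every $\delta>0$. Thus all powers of $y$ and of $e^\Delta$ are $\lap1$, while a quantity $\lap w^c$ is smaller than any power of $1/y$. We put
\[
\eps=w^{0.01},\qquad L=w^{-0.98},\qquad\Lambda=w^{-0.96},\qquad\zeta=w^{10}.
\]

Partition $[0,1]$ into \emph{cells} $A$ of equal length between $we^{-\Delta}y^{-3}$ and twice this number. Let $\phi_A$ be supported in $A$ and equal to one on the \emph{core} of $A$, which is obtained by removing an interval of length $y^{-3}|A|$ at each end. On these two intervals $\phi_A$ is a rescaled copy of the profile $10x^3-15x^4+6x^5$. Its first three derivatives satisfy $\phi_A^{(n)}\lap w^{-n}$, and $|\{0<\phi_A<\tau\}|\le C\tau^{1/3}|A|$.

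Two gaps form a \emph{crossing pair} if their labels lie in cores and in $[b,1-b]$, and if $ywe^{-\Delta}\le a\le w/y$, $s\ge s_0$ and $b\le z\le1-b$. Let $\cT$ be the sum of $p'(z)^2/(as^2)$ over all unordered crossing pairs. This section is devoted to the following estimate.

\begin{proposition}\label{cross}
We have
\[
\Pi\big[\cT+\tilde\cT;\ \cT>0,\ \tilde\cT>0\big]\le6\beta\Delta\,M\big(\kappa\log(1/w)-1\big)\,\one\{w>1-\rho\}+C\Delta b .
\]
\end{proposition}

Let $\Omega$ be the event that for every $\tau\in[e^{-1/w},1]$ the gaps smaller than $\tau$ add up to at most $\tau/w$. Then $\Q(\Omega^c)\le Ce^{-c/w}$, which is negligible in all estimates below.

\subsection{Smoothed Gap Sizes}

We first construct a function in $D(\cL)$ which approximates $s_A=\sum_i\phi_A(u_i)s_i$ on all relevant scales. Let $\theta$ be smooth and nondecreasing, with $\theta(x)+\theta(-x)=1$ and $\theta=1$ on $[1,\infty)$, and put $\theta_r(x)=\theta(x/r)$. By interpolation on half-lines, for every $\delta>0$,
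\begin{equation}\label{interp}
|\theta^{(n)}(x')|\le C_{n,\delta}\,\theta(x)^{1-\delta}\qquad\text{for }x'\le x .
\end{equation}
Let $\chi\ge0$ be smooth and supported in $[1,2]$, with $\int\chi(\tau)\,d\tau/\tau=1$, and put $\Xi_r(Z)=Z\chi(\eps Z/r)$. Define
\begin{gather*}
U_r(x)=\int\big[\theta_r(x-\xi)+\theta_r(x+\xi)+\theta_r(x+\xi-2)\big]\mu(d\xi)-1,\\
Z_r=\int_{-1/2}^{3/2}\phi_A(U_r(x))\,dx,\qquad\sigma_A=\int_{e^{-1/w}}^{4\eps}\Xi_r(Z_r)\,\frac{dr}r .
\end{gather*}
The two mirror terms in $U_r$ ensure the Neumann condition, so $\sigma_A\in D(\cL)$.

On $(0,1)$ the inverse of $U_r$ differs from $g$ by at most $r$. Since $Z_r=-\int\phi_A'U_r^{-1}$ and $s_A=-\int\phi_A'g$, we get $|Z_r-s_A|\le2r$. So only $r\in[\eps s_A/3,2\eps s_A]$ contribute to $\sigma_A$, and always $\sigma_A\le Cs_A$. We shall only need the case $s_A\ge e^{-5L}$, in which
\begin{equation}\label{sigma}
\sigma_A=s_A(1+O(\eps)).
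\end{equation}

The cell $A$ is called \emph{regular} if $g\in\Omega$ and $A$ contains a gap $(v,s)$ with $\phi_A(v)\ge w^{10}$ but no other gap of size at least $w^{100}s$. For $0\le j\le5L$,
\begin{equation}\label{irreg}
\Q(e^{-j-1}\le s_A\le e^{-j})\lap w,\qquad\Q(e^{-j-1}\le s_A\le e^{-j},\ A\text{ not regular})\lap w^2 .
\end{equation}
Indeed, the number of gaps in $A$ with $s_i\ge w^{102}e^{-j}$ and $\phi_A(u_i)s_i\le e^{-j}$ has mean at most $C\int_A\log(1/(w\phi_A))\lap w$. On $\Omega$ the first event requires at least one of them. If there is exactly one, it carries more than half of $s_A$, and then $A$ is regular unless its weight $\phi_A$ is below $w^{10}$.

For a regular cell let $m^-$ and $m^+$ be the distances from $v$ to the nearest gaps of size at least $w^{100}s$ on the left and on the right, and let $s^\pm$ be the sizes of these gaps. If there is no such gap we use the end of $[0,1]$ and put $s^\pm=0$. Let $I^\pm$ be the corresponding intervals of length $m^\pm$ next to $v$. Then $m^\pm\ge w^5$, and $g$ varies by at most $w^{99}s$ on $I^\pm$. A side is called \emph{free} if $s^\pm\ge100\,\eps s$.

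\begin{lemma}\label{soft}
Let $s_A\ge e^{-5L}$.
\begin{enumerate}
\item[i)] We have $|D\sigma_A|_2^2\lap1/w$ and $\cL\sigma_A\lap N_A/(\eps ws_A)$, where all moments of $N_A$ are bounded uniformly in $w$.
\item[ii)] If $A$ is regular, then $D\sigma_A=D^-+D^+$ and $\cL\sigma_A=\cL^-+\cL^+$, where $D^\pm$ is supported on the respective side of $v$, and
\[
|D^\pm|_2^2\lap1/m^\pm,\qquad\cL^\pm\lap1/(\eps m^\pm s_A).
\]
\item[iii)] If $A$ is regular, there are numbers $c_1=1+O(\eps)$ and $c_2=O(\eps/s_A)$ such that on each free side, with $\phi=\phi_A(v)$,
\begin{align*}
D^\pm&=\pm\Big(\frac{c_1\phi}{m^\pm}+O(w^{50})\Big)\one_{I^\pm},\\
\cL^\pm&=\frac1{m^\pm}\Big(c_1\phi\Big(\frac1{s^\pm}-\frac1s\Big)+c_2\phi^2\Big)+O^*\Big(\frac1{\eps s_A}\Big).
\end{align*}
If both sides are free, then $c_1=\sigma_A/s_A+O(w^{50})$ and $c_2=O(w^{50}/s_A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the indices $r$ and $A$ from $U_r$, $Z_r$, $\Xi_r$ and $\phi_A^{(n)}$. By the chain rule,
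\begin{align*}
DZ&=\int\phi'(U)DU\,dx,&\cL Z&=\int\big[\phi'(U)\cL U+\phi''(U)|DU|_2^2\big]dx,\\
D\sigma_A&=\int\Xi'(Z)DZ\,\frac{dr}r,&\cL\sigma_A&=\int\big[\Xi'(Z)\cL Z+\Xi''(Z)|DZ|_2^2\big]\frac{dr}r .
\end{align*}
Here $|\Xi'|\le C$ and $|\Xi''|\le C/s_A$, so for i) and ii) it suffices to estimate $Z$.

i) We have $|DU(x)(v')|\le C/r$ and $\int|DU(x)(v')|\,dv'\le U'(x)$. Hence $|DZ|\lap1/w$ pointwise and $\int|DZ|\,dv'\le\int|\phi'|=2$. The second term of $\cL Z$ is at most $Cr^{-1}\int|\phi''|\lap1/(wr)$. By \eqref{Vbound} we have $|\cL U|\le C/r^2$, and $\cL U(x)=0$ unless $x$ is within $2r$ of the support of $\mu$. The set of such $x$ with $U(x)\in A$ has length at most $CrN_A$, where $N_A=1+\sum_{u_i\in A}\min(1,e^{1/w}s_i)$. The moments of $N_A$ are bounded because $|A|\le w$.

ii) Now only points $x$ within $2r$ of one of the two ends of the gap contribute, which defines the decomposition. We treat the right end $x_+=g(v)$. Note that $g$ varies by at most $w^{80}r$ on $I^+$. If $U(x)\in A$, then
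\[
w\ge U(x)-v\ge m^+\theta_r(x-x_+-w^{80}r),
\]
so $\theta_r(x-x_+)\le Cw/m^+$. By \eqref{interp}, every derivative of $\theta_r(x-\cdot)$ gains a factor $O^*(w/m^+)$ on $[x_+,\infty)$. So do the bounds on $DU$ and $\cL U$ used in i), and ii) follows.

iii) Let the right side be free. Then, for $x$ near $x_+$, only the labels in $I^+$ contribute to $DU$. In $U$ and $DU$ we may replace $g$ by $x_+$ on $I^+$, with errors $O(w^{80})$ and $O(w^{80}/r)$. In \eqref{V} the gaps inside $I^+$ contribute $O(w^{80}/r^2)$, and by the proof of ii) the term with $\beta$ is $O^*(w/r^2)$. The two gaps which enclose $I^+$ then give
\[
\cL U(x)=\theta_r''(x-x_+)-\Big(\frac1{s^+}-\frac1s\Big)\theta_r'(x-x_+)+O^*(w/r^2).
\]
For $\bar U=v+m^+\theta_r$ we have, since $\phi_A(v+m^+)=0$,
\[
\int\phi'(\bar U)\theta_r'\,dx=-\frac\phi{m^+},\qquad\int\big[\phi'(\bar U)\theta_r''+\phi''(\bar U)m^+(\theta_r')^2\big]dx=0 .
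\]
So the right part of $DZ$ is $(\phi/m^++O(w^{60}))\one_{I^+}$, and that of $\cL Z$ is $\frac\phi{m^+}(\frac1{s^+}-\frac1s)+O^*(1/r)$. The left side is symmetric. This proves the formulas with $c_1=\int\Xi_r'(Z_r)\,dr/r$ and $c_2=\int\Xi_r''(Z_r)\,dr/r$. If $Z_r$ is replaced by $s_A$ these integrals equal $1$ and $0$, which gives the first bounds on $c_1,c_2$.

If both sides are free, then $Z_r=s_A+\tau r+O(w^{60}r)$ with $\tau$ independent of $r$. The function $Z\mapsto\int_0^\infty\Xi_r(Z+\tau r)\,dr/r$ is homogeneous of degree one, hence linear on $(0,\infty)$. This gives the last claim.
\end{proof}

\subsection{A Lyapunov Function}

Let $\ell\in\{L,3L\}$. Let $\lambda_\ell$ be smooth and nondecreasing, zero exactly on $(-\infty,-\ell-\Lambda]$ and one on $[-\ell,\infty)$, with $\lambda_\ell'\le(1+y^{-3})/\Lambda$ and $\lambda_\ell''\lap\Lambda^{-2}$. Put $\vartheta_L=\vartheta(\cdot+4b)$ and $\vartheta_{3L}=\vartheta(\cdot+2b)$, so that $\vartheta_L=1$ on the support of $\vartheta_{3L}$. Let $\cP$ be the set of unordered pairs of cells in $[b/2,1-b/2]$ whose distance lies in the band. Define $G_\ell=\sum_{\{A,B\}\in\cP}\Psi_\ell(\sigma_A,\sigma_B)$, where
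\[
\Psi_\ell(\sigma,\sigma')=\tfrac12\,\vartheta_\ell(\sigma+\sigma')\,\big(p(1-p)\big)\Big(\frac\sigma{\sigma+\sigma'}\Big)\,\lambda_\ell(\log\sigma)\,\lambda_\ell(\log\sigma').
\]
Since $\Psi_\ell\le C(\sigma\sigma')^2$, we have $0\le G_\ell\le C$ and $\Q[G_\ell]\le Cw$. Moreover $G_\ell\ge cb^2$ on $\{\cT>0\}$, and $\cL G_\ell=0$ on $\{G_\ell=0\}$. The source of $G_\ell$ will be
\[
\Sigma_\ell=\sum_{i\ne j}\frac{3(1-z)}{\Lambda as^2}\,\one\Big\{u_i\in[\tfrac b2,1-\tfrac b2],\ we^{-\Delta}\le a\le w,\ s\ge s_0-5b,\ \ell\le\log\tfrac1z\le\ell+\Lambda\Big\}.
\]

\begin{proposition}\label{lyap}
We have $\cL G_\ell\le-\cT+\Sigma_\ell+\mathcal R$, where $\mathcal R\ge0$ and $\Q[\mathcal R]\le C/y$.
\end{proposition}

\begin{proof}
We drop the index $\ell$. Consider a pair of cells with $s_B\le s_A$. It contributes only if $s_A\ge s_0/4$ and $s_B\ge e^{-4L}$. We call a term negligible if its sum over $\cP$ has mean $O(1/y)$ in absolute value.

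\emph{Case 1: $A$ or $B$ is not regular.} By Lemma \ref{soft} i), both $\cL\Psi(\sigma_A,\sigma_B)$ and the corresponding terms of $\cT$ are $O^*((N_A+N_B)/(\eps w))$. By \eqref{irreg} this case has probability $\lap w^3$ for each pair and each unit interval of $\log s_B$. Since $|\cP|\lap1/w$, H\"older's inequality bounds the total mean by $O^*(wL/\eps)=O^*(w^{0.01})$.

In the remaining cases let $(u,s_1)$ and $(v,s_2)$ be the distinguished gaps of $A$ and $B$, say with $u<v$. We condition on these two gaps. Their labels range over a set of measure $O(w)$.

\emph{Case 2: both cells are regular and $s_B\ge\eps^{2/3}$.} A gap of size at least $w^{101}$ between $u$ and $v$ has conditional probability $\lap w$, and is negligible as in Case 1. Otherwise the two inner sides are free and their common interval is $(u,v)$. By Lemma \ref{soft} ii) each outer side contributes $O^*(1/(\eps m))$, where $m$ is its length. Here $1/m$ has conditional mean $\lap1$, so this is negligible. By Lemma \ref{soft} iii) the inner sides contribute
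\[
\frac1a\Big(\partial^2+\Big(\frac1{s_2}-\frac1{s_1}\Big)\partial\Big)\Psi\big(\phi_A(u)s_1,\phi_B(v)s_2\big)+O^*\Big(\frac\eps w+\frac1\eps\Big),\qquad\partial=\partial_{s_1}-\partial_{s_2}.
\]
The error is negligible. Since $p''+(\frac1{1-z}-\frac1z)p'=0$, the main term equals $-\vartheta_\ell(s)p'(z)^2/(as^2)$ if both labels lie in cores. This accounts for $-\cT$. If a label lies outside the core, the main term is at most $Cb^{-2}/a$, with total mean at most $Cb^{-2}\Delta y^{-2}$.

\emph{Case 3: both cells are regular and $s_B=e^{-j}<\eps^{2/3}$.} By Lemma \ref{soft} i), the terms containing a derivative in $\sigma_A$ are $O^*(N_A(s_B^2/\eps+s_B)/w)$, with total mean $\lap\eps^{1/3}$. The function $f=\Psi(\sigma_A,\cdot)$ satisfies $f'\lap\sigma$, $f''\lap1$ and
\[
f''(\sigma)-\frac{f'(\sigma)}\sigma=S(\sigma)+O^*(\sigma),\qquad S(\sigma)=\frac{3\vartheta_\ell(\sigma_A)}{2\sigma_A^2}\,(2\lambda'+\lambda'')(\log\sigma).
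\]
Apply Lemma \ref{soft} to $B$, and let $E^\pm$ be the event that the respective side is not free. By ii) on $E^\pm$, and by iii) otherwise,
\begin{align*}
f'\cL^\pm+f''|D^\pm|_2^2={}&\frac{c_1^2\phi_B(v)^2S(\sigma_B)}{m^\pm}\\
&+O^*\Big(\frac1\eps+\frac{\one_{E^\pm}}{\eps m^\pm}+\frac{\eps\one_{E^\mp}}{m^\pm}+\frac{s_B(1-\one_{E^\pm})}{m^\pm s^\pm}\Big).
\end{align*}

The unmarked gaps on the two sides are independent. On each side, the distance $m$ and the size $s'$ of the first unmarked gap larger than $w^{100}s_2$ have a law bounded by $Ce^{-cjm}\,dm\,ds'/s'$. There is no such gap with probability at most $e^{-cjb}$. A side which ends at the gap $(u,s_1)$ is free. Recalling that $m^\pm\ge w^5$ and $j\le4L$, we obtain the conditional means
\begin{gather*}
\EE[\one_{E^\pm}]\lap\frac1j,\qquad\EE\Big[\frac{\one_{E^\pm}}{m^\pm}\Big]\lap1,\qquad\EE\Big[\Big(\frac1{m^-}+\frac1{m^+}-\frac1a\Big)^+\Big]\lap L,\\
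\EE\Big[\frac{s_B(1-\one_{E^\pm})}{m^\pm s^\pm}\Big]\lap\frac1\eps+\frac{e^{-j}}w .
\end{gather*}
So the errors have total mean
\[
\lap w\int_{\frac23\log(1/\eps)}^{4L}\Big(\frac1\eps+\frac\eps{jw}+\frac{e^{-j}}w\Big)dj\lap\frac{wL}\eps+\eps^{1/3}.
\]
In the main term we may replace $1/m^-+1/m^+$ by $1/a$ at a cost $O^*(wL)$. What is left is at most
\[
(1+Cy^{-3})\,\frac{3\vartheta_\ell(\sigma_A)}{\Lambda a\sigma_A^2}\,\one\{\ell\le\log(1/\sigma_B)\le\ell+\Lambda\}.
\]
Labels outside the cores, or with $a>w$, contribute $O(\Delta y^{-3})$. For the other labels \eqref{sigma} gives $\sigma_A=s(1+O(\eps))$ and $\log\sigma_B=\log z+O(1)$. So the sum is bounded by $\Sigma$ up to a negligible term.
\end{proof}

Next we show that the source averages out long before the labels of large gaps can move. Partition $[0,1]$ into intervals $I$ of equal length in $[\zeta/2,\zeta]$. Let $\Sigma_{\ell,I}$ consist of the terms of $\Sigma_\ell$ with $u_i\in I$, and put
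\[
\bar\Sigma_I=6\beta\Delta\sum_is_i^{-2}\,\one\{u_i\in I\cap[\tfrac b2,1-\tfrac b2],\ s_i\ge s_0-5b\}.
\]
Note that $\|\Sigma_\ell\|\le Cw^{-2}$ and $\sum_I\bar\Sigma_I\le C\Delta$.

\begin{lemma}\label{mix}
Let $\tau=e^{-5\ell/3}$. Then $\|P_\tau(\Sigma_{\ell,I}-\bar\Sigma_I)\|\le e^{-L/10}$. If $|t-t'|=\tau$, then outside an event of probability $e^{-L/20}$
\begin{equation}\label{disp}
g_{t'}(v-2\zeta)-e^{-0.8\ell}\le g_t(v)\le g_{t'}(v+2\zeta)+e^{-0.8\ell}\qquad\text{for all }v\in(2\zeta,1-2\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be a cylinder function and apply Proposition \ref{split} to $\Q[\Sigma_{\ell,I}\psi]$. If $\psi(g^{u_i,v,z})$ is replaced by $\psi(g)$, the result is exactly $\Q[\bar\Sigma_I\psi]$. The two values of $\psi$ differ by at most $\int_0^{e^{-\ell}}|D\psi(g^{u_i,v,z'})|_2\,dz'$. Using Proposition \ref{split} once more,
\[
\big|\Q[(\Sigma_{\ell,I}-\bar\Sigma_I)\psi]\big|\le Cw^{-2}\,\Q\Big[|D\psi|_2\sum_{s_j\le e^{-\ell}}s_j\Big]\le Cw^{-2}e^{-\ell}\|D\psi\| .
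\]
This extends to $D(\cE)$, and the first claim follows from $\|DP_\tau\psi\|\le\tau^{-1/2}\|\psi\|$.

For the second claim use $\EE\langle g_t-g_{t'},\one_I\rangle^2\le2\tau|I|$. By Chebyshev's inequality, all averages of $g$ over the intervals $I$ change by at most $e^{-0.8\ell}$, except with probability $C\zeta^{-2}e^{-\ell/15}$. Now \eqref{disp} follows by monotonicity.
\end{proof}

\subsection{Separation on Small Scales}

A \emph{seed} is an ordered pair of gaps $(u,s_1)$, $(v,s_2)$ with
\[
u\in[\tfrac b2,1-\tfrac b2],\qquad we^{-\Delta}\le|u-v|\le2w,\qquad s_1\ge s_0/2,\qquad|L+\log s_2|\le2\Lambda .
\]
Move from $u$ in the direction of $v$ up to the first gap other than $(v,s_2)$ of size at least $e^{-L-4\Lambda}$. The interval of labels traversed is the \emph{cluster} of the seed. The seed is \emph{isolated} if $g\in\Omega$, if this gap has size at least $e^{-L+4\Lambda}$, and if the cluster has length between $w^{0.99}$ and $w^{0.97}$. The mean number of seeds is at most $Cw\Lambda$. Given a seed, the probability that it is not isolated is $O(\Lambda/L+w^{0.99}L)=O(w^{0.01})$.

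\begin{lemma}\label{sep}
Let $\mathcal B$ be the event that $g$ and $\tilde g$ have isolated seeds with $w^{0.002}\le\tilde s_2/s_2\le w^{-0.002}$ and, in case $w>1-\rho$, with $|u-\tilde u|>w^\kappa$. Then $\Pi(\mathcal B)\le Cw^{0.065}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the variance of a cluster.} Let $r=e^{-L+3\Lambda}$. A window is a point $x_0\in r\mathbb Z$ together with a \emph{moat}. The moat is either $[x_0-s_0/4,x_0-2r]\cup[x_0+2r,x_0+5r]$ or its mirror image about $x_0$, and it must lie in $(r,1-r)$. Let $\psi$ and $\psi^\circ$ be cut-off functions, smooth on scale $r$, which equal one on $[x_0-3r,x_0+3r]$ and on the moat respectively, and which vanish at distance $r$ from these sets.

Put $m=\int\psi\,d\mu$ and $m^\circ=\int\psi^\circ d\mu$. Let $\omega\in[0,1]$ be a function of $(m,m^\circ)$, smooth on scale $\zeta$, which equals one if $w\le m\le w^{0.97}$ and $m^\circ=0$, and which is supported in $\{w/2\le m\le2w^{0.97},\ m^\circ\le\zeta\}$. Each $g$ lies in the support of $\omega$ for at most $C$ windows, and
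\[
|D\omega|_2^2+|\cL\omega|\le C(\zeta r)^{-2}.
\]
On this support let $S=\min_{\bar x}\int\psi(x)(x-\bar x)^2\mu(dx)$, extended elsewhere as a nonnegative smooth function of the three moments involved. With the optimal $\bar x$ and $\varphi=(\psi(x)(x-\bar x)^2)'$,
\[
DS=\varphi\circ g,\qquad\cL S=V_\varphi-\frac2m\int\big((\psi(x)(x-\bar x))'\big)^2\mu(dx).
\]
Since $(\psi')^2\le C\psi/r^2$, we get $|DS|_2^2\le CS$ and $|\cL S|\le C$.

Outside an event of probability $C\zeta L^2$ we have $g\in\Omega$, and no two gaps larger than $\zeta r$ have labels within $\zeta$ of each other. If then $\omega>0$, each component of the moat is covered by a single gap, up to a length $w^9r$. So the mass $m$ lies in $\{\psi=1\}$ between two gaps of size at least $2r$, one of which is larger than $s_0/5$. Let $d$ be the spatial diameter of this mass. Each of the two enclosing gaps contributes $1+O(d/r)$ to $V_\varphi$, and the gaps between them contribute nothing. Hence
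\[
\cL S=2\beta m+O(d/r).
\]
Now $d$ is a sum of gaps smaller than $6r$ with labels within $2w^{0.97}$ of a gap larger than $s_0/5$. Its mean is at most $Cw^{0.97}r$. Summing over the windows,
\begin{equation}\label{source}
\Q\Big[\sum\omega\,|\cL S|\Big]\le Cw^{0.97}.
\end{equation}

\emph{Step 2: a concave function of the two variances.} Let $\eta=w^{0.9}$ and
\[
h(S,\tilde S)=\int_0^\infty\min(\tau S,\tilde S)\,\nu(\tau)\,d\tau,\qquad\nu(\tau)=\frac\eta{(1+\tau)((1-\tau)^2+\eta^2)} .
\]
This function is concave and comparable to $\min(S,\tilde S)$. With $q=\tilde S/S$, its two partial derivatives are at most $C\min(1,q)$ and $C\min(1,1/q)$. Let $h_0=w^{30}r^2$, and let $h^*$ be a smooth concave nondecreasing function of $h$ which equals $h$ for $h\le h_0$ and is constant for $h\ge2h_0$.

We apply It\^o's formula to the sum of $\omega\tilde\omega\,h^*(S,\tilde S)$ over all pairs of windows. To avoid the singularity at zero we add a constant to $S$ and $\tilde S$, and remove it at the end by Fatou's lemma. We have $h^*\le2h_0$, and the gradients of $h^*$ in $g$ and $\tilde g$ are at most $C\sqrt{h_0}$. So the increment over $[0,T]$ and all terms with a derivative of $\omega\tilde\omega$ are $O(w^5)$. The terms with $\cL S$ and $\cL\tilde S$ are bounded by \eqref{source}. Let $-\mathcal H\le0$ be the second order term coming from $h^*$. We conclude that
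\begin{equation}\label{diss}
\Pi\Big[\sum\omega\tilde\omega\,\mathcal H\Big]\le Cw^{0.97}.
\end{equation}

\emph{Step 3: the lower bound.} On $\mathcal B$ choose for each copy a window with $\omega=1$ which contains the cluster of the seed. Then $h\le h_0$ and $DS=2\sqrt S\,\mathbf e$, where $\mathbf e$ is the unit vector proportional to $g-\bar x$ on the cluster and zero elsewhere. On the cluster $g$ is a step function with a single jump $s_2$, up to an error $w^{100}s_2$. Thus $S=(1+o(1))as_2^2$ with $a=|u-v|$, and $w^{0.005}\le q\le w^{-0.005}$. Between $u$ and $v$ the function $\mathbf e$ has the sign of $u-v$ and satisfies $\mathbf e^2\ge1/(2a)$. The rest of $\mathbf e$ has norm $o(1)$.

We claim that $1-\rho\langle\mathbf e,\tilde{\mathbf e}\rangle\ge\eta^2/8$. This is clear if $w\le1-\rho$. It is also clear if the seeds point in opposite directions, since then $\langle\mathbf e,\tilde{\mathbf e}\rangle\le o(1)$. In the remaining case one cluster contains an interval of length $w^\kappa$, next to its large gap, which does not meet the other cluster. Hence $|\mathbf e-\tilde{\mathbf e}|_2^2\ge w^{\kappa-1}/4=\eta^2/4$, and the claim follows. By Lemma \ref{coupling},
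\[
\mathcal H=4\nu(q)\,q\,\Big((1-\sqrt q)^2+2\sqrt q\,\big(1-\rho\langle\mathbf e,\tilde{\mathbf e}\rangle\big)\Big)\ge\frac{c\,\eta\,q}{(1+q)^2}\ge cw^{0.905}.
\]
Together with \eqref{diss} this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{cross}}

Let $K=C_0b^{-2}$ and
\[
H=\min\big(G_L+\tilde G_L,\ KG_{3L},\ K\tilde G_{3L}\big).
\]
Let $\mathcal S$ be the set where the first entry is strictly the smallest. For $C_0$ large it contains $\{\cT>0,\tilde\cT>0\}$. By Tanaka's formula the drift of $H$ is at most the drift of an entry which attains the minimum. If $KG_{3L}$ attains it, then either $G_{3L}=0$ and its drift vanishes, or $G_L+\tilde G_L>0$. Moreover $H\ge0$ has mean $O(w)$ at time zero. So Proposition \ref{lyap} and the symmetry of $\Pi$ give
\begin{equation}\label{master}
\Pi[\cT+\tilde\cT;\mathcal S]\le2\,\Pi[\Sigma_L;\mathcal S]+2K\,\Pi[\Sigma_{3L};\,G_L+\tilde G_L>0]+Cb .
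\end{equation}

\emph{The second term.} Let $\tau=e^{-5L}$. Here and below the times $t<\tau$ are negligible. If $G_L(g_t)>0$, then $g_t$ has increments at least $s_0/4$ and $e^{-2L}$ over the two cells of some pair in $\cP$. On the event \eqref{disp}, $g_{t-\tau}$ has at least half of these increments over the $2\zeta$-neighbourhoods of these cells. Let $\Theta$ be the event that this happens in one of the two copies at time $t-\tau$. It has probability $\lap wL$. By Lemmas \ref{coupling} and \ref{mix} we may replace $\Sigma_{3L}(g_t)$ on $\Theta$ by $\sum_I\bar\Sigma_I(g_t)\le C\Delta$, with an error $e^{-cL}$ in the mean. So the second term in \eqref{master} is $O^*(wL)$.

\emph{The first term.} A term of $\Sigma_L$, with large gap $(u,s_1)$ and small gap $(v,s_2)$, is called \emph{typical} if the two gaps form an isolated seed and
\[
\lambda_L(\log(s_2/2))\ge1/y,\qquad G_L\ge cs_2^2/y,\qquad G_{3L}\le Cs_2^2 .
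\]
The first inequality excludes a fraction $O(1/y)$ of the range of $\log s_2$. The second then holds if $s_1\ge s_0-2b$ and the labels lie in the cores of a pair in $\cP$. The third holds on $\Omega$ unless a further gap of size at least $ws_2$ lies in a cell which is paired with a cell of increment at least $s_0/4$. This has conditional probability $\lap wL$. Hence the terms which are not typical have total mean at most $C\Delta b$. There are at most $C$ isolated seeds, so the sum of the typical terms is $O^*(1/(w\Lambda))=O^*(w^{-0.04})$.

Suppose that $\mathcal S$ holds and that there is a typical term. Then $\tilde G_{3L}>G_L/K$. Only $O^*(1)$ pairs of cells contribute to $\tilde G_{3L}$. So one of them, with $\tilde\sigma_B\le\tilde\sigma_A$, satisfies $s_2\lap\tilde\sigma_B$ and $\tilde\sigma_A+\tilde\sigma_B>s_0-2b$. For this pair $\vartheta_L=1$, whence
\[
c\,\tilde\sigma_B^2\,\lambda_L(\log\tilde\sigma_B)\le\tilde G_L<KG_{3L}\le CKs_2^2 .
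\]
As $\lambda_L$ is nondecreasing, we also get $\tilde\sigma_B\lap s_2$.

Call $\tilde g$ \emph{bad} if some pair in $\cP$ with $\tilde s_A\ge s_0-3b$ and $|L+\log\tilde s_B|\le3\Lambda/2$ has one of the following defects: a cell is not regular, or the gap of $B$ has weight $\phi_B<w^{0.001}$, or the two gaps do not form an isolated seed. By \eqref{irreg} and the estimates on seeds this has probability $\lap w^{0.0003}\,w\Lambda$. So on this event the typical terms have mean $\lap w^{0.0003}$.

If $\tilde g$ is not bad, it has an isolated seed with $\tilde s_1\ge s_0-5b$ and $w^{0.002}\le\tilde s_2/s_2\le w^{-0.002}$. Then either $\mathcal B$ occurs, or $w>1-\rho$ and $|u-\tilde u|\le w^\kappa$. By Lemma \ref{sep} the first alternative contributes $O^*(w^{0.025})$. Therefore
\begin{equation}\label{matched}
\Pi[\Sigma_L;\mathcal S]\le\one\{w>1-\rho\}\sum_I\Pi[\Sigma_{L,I};\mathcal M_I]+C\Delta b,
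\end{equation}
where $\mathcal M_I$ is the event that $\tilde g$ has a gap of size at least $s_0-5b$ within $w^\kappa$ of $I$.

Finally we apply Lemma \ref{mix} with $\tau=e^{-5L/3}$. Let $\Theta_I$ be the event that $\tilde g_{t-\tau}$ increases by at least $s_0-6b$ over an interval of length $5\zeta$ centered within $w^\kappa$ of $I$. By \eqref{disp} we may replace $\mathcal M_I$ at time $t$ by $\Theta_I$. By the Markov property we may then replace $\Sigma_{L,I}(g_t)$ by $\bar\Sigma_I(g_t)$. Both steps cost at most $e^{-cL}$.

Using \eqref{disp} in the other direction, $\Theta_I$ implies that $\tilde g_t$ increases by at least $s_0-7b$ over the concentric interval of length $9\zeta$. Outside an event of probability $O(w)$ we have $\tilde g_t\in\Omega$, and no two of its gaps larger than $w^2$ have labels within $9\zeta$ of each other. Then $\tilde g_t$ has a gap of size at least $s_0-8b$ within $2w^\kappa$ of every point of $I$. Gaps with size in $[s_0-8b,s_0]$ occur with probability $O(b)$. By the symmetry of $\Pi$ we arrive at
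\[
\sum_I\Pi[\Sigma_{L,I};\mathcal M_I]\le3\beta\Delta\,M\big(\kappa\log(1/w)-1\big)+C\Delta b .
\]
Together with \eqref{master} and \eqref{matched} this proves the proposition. \qed

\section{Proof of the Main Results}

We now combine Propositions \ref{eigen} and \ref{cross}. Put $y_\rho=\log(1/(1-\rho))$.

\begin{proposition}\label{key}
There is $y_0$, independent of $\rho$, such that for $y\ge y_0$
\[
M(y)\le\frac1y\int_0^{y\wedge y_\rho}M(\kappa x)\,dx+Cy^{-1/60}.
\]
\end{proposition}

\begin{proof}
Fix $J$ and $k$ as in Section 3 and apply It\^o's formula to $\Phi(g_t)\overline{\Phi(\tilde g_t)}$. We have $\|F_0\|+\|F_1\|+y^{-1/2}\|X^*\|\le C\sqrt b$. So Lemma \ref{coupling} and Proposition \ref{eigen} give
\[
12\beta y\,\mathrm{Re}\,\Pi\big[F_1\overline{\tilde F_0}+F_0\overline{\tilde F_1}\big]\le2\,\Pi\big[|\langle X^*,\tilde X^*\rangle|\big]+Cyb^{7/6}.
\]
We sum over $J$ and average over a centered Gaussian $k$ with standard deviation $e^y/y$. The values of $k$ outside the admissible range have probability $O(1/y)$ and contribute $O(1)$.

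The average of $\cos k(u-\tilde u)$ is nonnegative, and it is at least $1-y^{-2}$ if $|u-\tilde u|\le e^{-y}$. With probability $1-O(b)$ no gap has size in $[s_0,s_0+b]$, and every larger gap lies in some $J$ at distance more than $e^{-y}$ from $\partial J$. So the left hand side becomes at least $12\beta y(M(y)-Cb)$.

On the right hand side, the dominant pairs do not depend on $k$, and $|e^{\ii ka}-1|^2$ has average at most $2$. Let $\cT_J=\vartheta(s)^2p'(z)^2/(as^2)$ for the dominant pair of $J$, and $\cT_J=0$ if there is none. Then the average of $|\langle X^*,\tilde X^*\rangle|$ is at most
\begin{equation}\label{cs}
2\,\Big(\cT_J\,\tilde\cT_J\,\min(a/\tilde a,\tilde a/a)\Big)^{1/2}.
\end{equation}
Divide $[e^{-y},e^{-\sqrt y}]$ into bands of equal logarithmic width $\Delta\in[y^{1/4},2y^{1/4}]$. We have $\sum_J\Q[\cT_J]\le Cy$. Dominant pairs which are not crossing pairs of any band contribute at most $Cy(\Delta^{-1}\log y+b^2+y^{-3})\le Cyb^2$ to this sum. By the Cauchy--Schwarz inequality they can be discarded in \eqref{cs} at a cost $Cyb$. For crossing pairs of different bands the minimum in \eqref{cs} is at most $y^{-2}$, so they contribute $O(1)$.

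For crossing pairs of the same band we bound \eqref{cs} by $\cT_J+\tilde\cT_J$ and apply Proposition \ref{cross}. The result is
\[
12\beta y\,M(y)\le12\beta\sum_{\text{bands}}\Delta\,M\big(\kappa\log(1/w)-1\big)\,\one\{\log(1/w)<y_\rho\}+Cyb^{1/6}.
\]
Since $M$ is nonincreasing, the sum is at most $\int_0^{y\wedge y_\rho}M(\kappa x)\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
It is enough to consider $s_0<1/4$. Let $\delta=1/100$ and $M^*=\sup_{y>0}y^\delta M(y)$. Since $M$ is bounded and $y_\rho<\infty$, Proposition \ref{key} shows that $M^*$ is finite. Applying it once more,
\[
M^*\le\frac{\kappa^{-\delta}}{1-\delta}\,M^*+C .
\]
The factor is less than one, because $\delta\log\kappa>0.0102$ while $-\log(1-\delta)<0.0101$. So $M^*\le C$ uniformly in $\rho$. The integral in Theorem \ref{quant} is at most $TM(\log(1/d))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
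Partition $[0,1]$ into $n\ge2$ intervals $I$ of length $1/n$. Let $Z_I^t(g_0,W)$ be the conditional probability, given $(g_0,W)$, that $g_t$ has a gap of size at least $s_0$ in $I$. In the $\rho$-coupling both copies have such a gap with probability $\EE[Z_I^t(g_0,W)Z_I^t(g_0,\tilde W)]$. By strong continuity of the Ornstein--Uhlenbeck semigroup on Wiener space, this tends to $\EE[(Z_I^t)^2]$ as $\rho\to1$. The uniform bound on $M$ therefore gives
\[
\frac1T\int_0^T\sum_I\EE[(Z_I^t)^2]\,dt\le C(\log n)^{-1/100}.
\]

The integrand is nonincreasing in $t$. Indeed, let $t'<t$ and condition the same event on $g|_{[0,t']}$ and $W$. By the Markov property and stationarity the result has the law of $Z_I^{t-t'}$, and $Z_I^t$ is a conditional expectation of it. Hence $\sum_I\EE[(Z_I^T)^2]\le C(\log n)^{-1/100}$.

For two conditionally independent copies, this sum bounds the probability that $g_T$ and $\tilde g_T$ have gaps of size at least $s_0$ with the same label. Let $n\to\infty$ and then $s_0\to0$. Since $T>0$ was arbitrary, the first claim follows. The second is immediate, because an atom of the conditional law would be hit by both copies with positive probability.
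\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The copies in Theorem \ref{main} satisfy $g_t\neq\tilde g_t$ almost surely, hence also conditionally on $\Q$-almost every initial state. The proof of Lemma \ref{coupling} applies to $\rho=1$ as well, so both copies solve \eqref{spde} in one filtration with the same noise. If the process were a function of $(g_0,W)$ they would coincide. This gives the first two claims. For any function $Z$ of $(g_0,W)$, Jensen's inequality and conditional independence yield
\[
\PP(|g_t-Z|_2\le\delta)^2\le\PP(|g_t-Z|_2\le\delta,\ |\tilde g_t-Z|_2\le\delta)\le\PP(|g_t-\tilde g_t|_2\le2\delta),
\]
and the right hand side tends to zero with $\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR1} S. Andres and M.-K. von Renesse. Regularity properties for a system of interacting Bessel processes. arXiv preprint, 2009.

\bibitem{AR2} S. Andres and M.-K. von Renesse. Particle approximation of the Wasserstein diffusion. \emph{J. Funct. Anal.} 258 (2010), 3879--3905.

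\bibitem{DH} F. Delarue and W. R. P. Hammersley. Rearranged stochastic heat equation. arXiv:2210.01239.

\bibitem{FG} B. Fehrman and B. Gess. Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise. \emph{Arch. Ration. Mech. Anal.} 248 (2024).

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. de Gruyter, Berlin, 1994.

\bibitem{HR} E. Hess-Childs and K. Rowan. Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{KLR} V. Konarovskyi, T. Lehmann and M.-K. von Renesse. Dean--Kawasaki dynamics: ill-posedness vs.\ triviality. \emph{Electron. Commun. Probab.} 24 (2019).

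\bibitem{LR} Y. Le Jan and O. Raimond. Integration of Brownian vector fields. \emph{Ann. Probab.} 30 (2002), 826--873.

\bibitem{LZ} D. Luo and G. Zhao. Strong solvability and its failure for critical SDEs. arXiv:2610.41128.

\bibitem{Pi} J. Pitman. Poisson--Dirichlet and GEM invariant distributions for split-and-merge transformations of an interval partition. \emph{Combin. Probab. Comput.} 11 (2002), 501--514.

\bibitem{RS} M.-K. von Renesse and K.-T. Sturm. Entropic measure and Wasserstein diffusion. \emph{Ann. Probab.} 37 (2009), 1114--1191.

\bibitem{St} K.-T. Sturm. A monotone approximation to the Wasserstein diffusion. arXiv:1105.3963.

\bibitem{Ts} B. Tsirelson. Triple points: from non-Brownian filtrations to harmonic measures. \emph{Geom. Funct. Anal.} 7 (1997), 1096--1142.

\bibitem{Wa} J. Warren. On the joining of sticky Brownian motion. \emph{S\'eminaire de Probabilit\'es} 33 (1999), 257--266.

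\bibitem{YW} T. Yamada and S. Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.

\end{thebibliography}

\end{document}
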